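# One-loop RNS correlators with any number of fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spin-summed worldsheet integrands of massless one-loop amplitudes of the ten-dimensional RNS superstring for any number of external fermions and bosons. The four spin structures are realized as the half-period values of one elliptic function. Their sum then collapses to a single residue, whose kernel has a double zero accounting for the supersymmetry cancellations. The result is a closed formula in Kronecker–Eisenstein coefficients and Weierstrass functions, free of even theta functions and prime forms. For two fermions it replaces the algorithm of Lee and Schlotterer and proves their expectation on the structure of the elementary spin sums. From four fermions on, a determinant of Kronecker–Eisenstein coefficients appears in the denominator. We exhibit it in covariant expressions for four and six spin fields.

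## 1 Introduction

Loop amplitudes of the superstring are much simpler than their individual contributions in the Ramond–Neveu–Schwarz (RNS) formalism. Spacetime supersymmetry only emerges from the sum over spin structures, so explicit integrands require an efficient way to perform this sum. External fermions make the task harder, because their vertex operators contain spin fields for both the worldsheet spinors and the superghosts [1, 2].

For external bosons at genus one, the even spin structures can be summed at all multiplicities [3–7]. For fermions, Atick and Sen obtained the bosonized correlators at fixed spin structure [8] and evaluated the four-point amplitudes [9]; five-point cases were studied in [10]. Covariant correlators at fixed spin structure are given in [11] for two spin fields. Recently, Donagi [12] compared fixed-spin blocks with any even number of Ramond punctures to the geometric superstring measure.

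The closest precursor of this work is the paper of Lee and Schlotterer [13]. They gave a four-step algorithm for the spin sums with **two** fermions and any number of bosons, and anticipated an extension to more fermions.

Other approaches avoid spin sums but have their own restrictions. Pure-spinor correlators are known up to seven points and partially at eight [14]. The $N$-point hybrid amplitudes of [15] involve four-dimensional momenta and polarizations. The $n$-point map of [16] takes field-theory numerators as its input.

In this work we perform the spin sum in closed form for **$2m$ fermions and $n$ bosons, for all $m\geq1$ and $n\geq 0$**, with general ten-dimensional kinematics and including the odd spin structure. The main result is (4.7), to be inserted into (3.4). To our knowledge no such formula was available, even for $m=1$.

The method builds on the known fact that a closed cycle of Kronecker–Eisenstein series is elliptic in their common second argument [5–7]. It also uses the classical derivation of theta identities from the residue theorem, and reference spinors as in the $U(5)$ formalism [17]. The new step is an elliptic interpolation between spin structures in the presence of arbitrarily many spin fields.

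Section 2 collects the required background. Section 3 reduces all massless correlators to correlators of Lorentz currents and constructs the interpolation. The spin sum is evaluated in section 4, and section 5 contains examples and checks. Several proofs are given in the appendices.

## 2 Review

### 2.1 Massless vertex operators

We set $2\alpha'=1$ and $\psi^\mu(z)\psi^\rho(0)\sim\eta^{\mu\rho}/z$. An antisymmetric matrix $f$ defines the Lorentz current
$$
J(f;z)=\tfrac12 f_{\mu\rho}\,\psi^\mu\psi^\rho(z),\qquad J(v\wedge v')=(v\cdot\psi)(v'\cdot\psi).
\tag{2.1}
$$
On Ramond ground states, $\Gamma^\mu=\sqrt2\,\psi_0^\mu$ obeys $\{\Gamma^\mu,\Gamma^\rho\}=2\eta^{\mu\rho}$. Let $S_\chi$ be the spin field of the ground state $\chi$. For Weyl spinors $\chi,\zeta$ of opposite chirality we write
$$
Q_\chi=e^{-\phi/2}S_\chi,\qquad \Theta_\zeta=e^{\phi/2}S_\zeta,\qquad
Q_\chi(a)\Theta_\zeta(b)\sim\frac{(\chi,\zeta)}{a-b}.
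\tag{2.2}
$$
The massless vertex operators are [1, 13]
$$
\begin{aligned}
U_b^{(0)}&=\big[e\cdot i\partial X+J(p\wedge e)\big]e^{ipX},\qquad
U_f^{(-1/2)}=Q_\chi\, e^{ipX},\\
U_f^{(+1/2)}&=e^{\phi/2}\big[i\partial X\cdot\psi_0+p\cdot\psi_{-1}\big]S_\chi\,e^{ipX},
\end{aligned}
\tag{2.3}
$$
with $p^2=p\cdot e=0$ and $p\cdot\psi_0\,\chi=0$. The term $p\cdot\psi_{-1}S_\chi$ is the excited spin field of [13]. We omit terms that cannot contribute by ghost-charge conservation.

### 2.2 One-loop amplitudes with $2m$ fermions

The total picture at genus one is zero. We place $m$ fermions with spinors $\chi_i$ in picture $-\frac12$ at points $a_i$. The other $m$, with spinors $\chi'_j$ and momenta $p'_j$, are in picture $+\frac12$ at points $b_j$. The chiral integrand is
$$
\mathcal C_{n,m}=\sum_{\nu=1}^4(-1)^{\nu+1}\Big\langle\prod_{k=1}^nU_b^{(0)}(z_k)\prod_{i=1}^mU_f^{(-1/2)}(a_i)\,U_f^{(+1/2)}(b_i)\Big\rangle_\nu .
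\tag{2.4}
$$
All identities below are identities of meromorphic functions, derived at generic punctures. We use the shorthands
$$
Y=\sum_{i=1}^m(a_i-b_i),\qquad y=\frac Y2,\qquad
E(z)=\frac{\theta_1(z)}{\theta_1'(0)},\qquad
Z_\nu(y)=(-1)^{\nu+1}\frac{\theta_\nu(y)^4}{\theta_1'(0)^4},
\tag{2.5}
$$
where $\theta_\nu$ are the standard Jacobi theta functions with $q=e^{2\pi i\tau}$.

### 2.3 Bosonization

Choose a basis $w_k,\bar w_k$, $k=1,\dots,5$, whose only nonzero products are $w_k\cdot\bar w_l=\delta_{kl}$. Set $\psi_k=w_k\cdot\psi=e^{iH_k}$ and $\bar\psi_k=\bar w_k\cdot\psi=e^{-iH_k}$. Double brackets denote the combined correlator of worldsheet spinors and superghosts. For neutral insertions, and up to cocycle signs, it reads [8, 13]
$$
\Big\langle\!\!\Big\langle\prod_r e^{i\mathbf q_r\cdot\mathbf H+\kappa_r\phi}(x_r)\Big\rangle\!\!\Big\rangle_\nu
=\frac{\prod_{k=1}^5\theta_\nu\big(\sum_r q_{r,k}x_r\big)}{\theta_1'(0)^4\,\theta_\nu\big(-\sum_r\kappa_rx_r\big)}
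\prod_{r<s}E(x_r-x_s)^{\mathbf q_r\cdot\mathbf q_s-\kappa_r\kappa_s}.
\tag{2.6}
$$
Our $\mathbf H$ differs by a sign from that of [13].

### 2.4 Doubly-periodic functions

The Kronecker–Eisenstein series and its spin-structure dependent version are
$$
F_\nu(z,\alpha)=\frac{\theta_\nu(z+\alpha)}{E(z)\theta_\nu(\alpha)},\qquad
F(z,\alpha)=F_1(z,\alpha)=\sum_{k\geq0}\alpha^{k-1}g^{(k)}(z).
\tag{2.7}
$$
Here $g^{(0)}=1$, $g^{(1)}=\partial\log\theta_1$ and $F_\nu(-z,-\alpha)=-F_\nu(z,\alpha)$. The function $F$ is symmetric and has period one in each argument. For $\omega_\nu=(0,\frac12,\frac{1+\tau}2,\frac\tau2)$ and $\delta_\nu=(0,0,1,1)$,
$$
F(z,\alpha+\tau)=e^{-2\pi iz}F(z,\alpha),\qquad
F(z,\alpha+\omega_\nu)=e^{-i\pi\delta_\nu z}F_\nu(z,\alpha).
\tag{2.8}
$$
We will need Fay's identity [18],
$$
\begin{aligned}
\det_{p,q}F_\nu(x_p-x'_q,\alpha)&=\frac{\theta_\nu\big(\alpha+\sum_p(x_p-x'_p)\big)}{\theta_\nu(\alpha)}\,\Delta(x;x'),\\
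\Delta(x;x')&=\frac{\prod_{p<q}E(x_p-x_q)E(x'_q-x'_p)}{\prod_{p,q}E(x_p-x'_q)} .
\end{aligned}
\tag{2.9}
$$
Finally, the Eisenstein series $\mathrm G_k$ (zero for odd $k$) and the Weierstrass function satisfy
$$
E(z)=z\exp\Big(-\sum_{k\geq2}\frac{\mathrm G_k}{k}z^k\Big),\qquad
\partial^2\log E=-\wp-\mathrm G_2 .
\tag{2.10}
$$

## 3 Correlators involving any number of spin fields

### 3.1 Reduction to Lorentz currents

On an operator at $x$, the modes $J_0(f)$ and $J_{-1}(f)$ act as the residues at $z=x$ of $J(f;z)$ and $J(f;z)/(z-x)$. Let $\epsilon_\mu$ be the basis vector with $\epsilon_\mu\cdot\psi=\psi_\mu$. The Dirac equation and $\psi_0\cdot\psi_0=5$ give
$$
J_{-1}(p\wedge\epsilon_\mu)\,\psi_0^\mu\chi
=\big(p\cdot\psi_{-1}\,\psi_{0\mu}-\psi_{-1\mu}\,p\cdot\psi_0\big)\psi_0^\mu\chi
=4\,p\cdot\psi_{-1}\chi .
\tag{3.1}
$$
This leads to the familiar current form of the vertex operator,
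$$
U_f^{(+1/2)}=\big[i\partial X_\mu+\tfrac14J_{-1}(p\wedge\epsilon_\mu)\big]\Theta_{\psi_0^\mu\chi}\,e^{ipX}.
\tag{3.2}
$$
Excited spin fields therefore need no separate treatment. It suffices to know
$$
\mathcal T(f_1,\dots,f_n|\chi_i|\zeta_j)=\sum_{\nu=1}^4(-1)^{\nu+1}
\Big\langle\!\!\Big\langle\prod_{k=1}^nJ(f_k;z_k)\prod_{i=1}^mQ_{\chi_i}(a_i)\Theta_{\zeta_i}(b_i)\Big\rangle\!\!\Big\rangle_\nu
\tag{3.3}
$$
for any number of currents. Indeed,
$$
\begin{aligned}
\mathcal C_{n,m}=\sum_{\substack{P\subseteq\{1,\dots,n\}\\P'\subseteq\{1,\dots,m\}}}&
\Big\langle\prod_{k\notin P}e_k\cdot i\partial X(z_k)\prod_{j\notin P'}i\partial X_{\mu_j}(b_j)\prod_{\text{all legs}} e^{ipX}\Big\rangle\\
&\times\Big[\prod_{j\in P'}\operatorname*{Res}_{z'_j=b_j}\frac1{z'_j-b_j}\Big]\,
\mathcal T\Big(\{p_k\wedge e_k\}_{P},\{\tfrac14p'_j\wedge\epsilon_{\mu_j}\}_{P'}\Big|\chi_i\Big|\psi_0^{\mu_j}\chi'_j\Big),
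\end{aligned}
\tag{3.4}
$$
where the second set of currents sits at the points $z'_j$. The first line is a free-boson correlator, independent of the spin structure.

The spinor polarizations can also be traded for currents. Let $\lambda$ and $\bar\lambda$ be the ground states of $e^{\frac i2\sum_kH_k}$ and $e^{-\frac i2\sum_kH_k}$, so that
$$
\psi_{k,0}\lambda=\bar\psi_{k,0}\bar\lambda=0,\qquad(\lambda,\bar\lambda)=1 .
$$
Acting with zero, two or four of the remaining zero modes generates the two Weyl representations. By multilinearity we may thus take each spinor to be of the form
$$
\chi=J_0(u_1)\cdots J_0(u_d)\lambda,\qquad
\zeta=J_0(v_1)\cdots J_0(v_{d'})\bar\lambda,\qquad d,d'\leq2,
\tag{3.5}
$$
with $u=\frac12\sum u_{kl}\bar w_k\wedge\bar w_l$ and $v=\frac12\sum v_{kl}w_k\wedge w_l$. Introduce the complementary projectors
$$
\Pi^{\mu\rho}=\sum_k\bar w_k^\mu w_k^\rho,\qquad\bar\Pi=\Pi^T=1-\Pi .
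\tag{3.6}
$$
Then $u=\Pi u\bar\Pi$ and $v=\bar\Pi v\Pi$.

### 3.2 The $n$-point function at fixed spin structure

For matrices $f_r$ and $G_{rs}$, define the sum over oriented cycles
$$
\Phi[G]=\sum_{\sigma}\ \prod_{(r_1\dots r_p)\in\sigma}\Big(-\frac12\Big)\operatorname{tr}\big(f_{r_1}G_{r_1r_2}f_{r_2}\cdots f_{r_p}G_{r_pr_1}\big).
\tag{3.7}
$$
Here $\sigma$ runs over the permutations of the labels, and the product runs over the cycles of $\sigma$. Equivalently, $\Phi[G]$ is the part of $\det(1-fG)^{1/2}$ that is linear in each $f_r$, where $f=\operatorname{diag}(f_r)$.

As shown in appendix A, the correlator with reference spinors is
$$
(-1)^{\nu+1}\Big\langle\!\!\Big\langle\prod_kJ(f_k;z_k)\prod_iQ_\lambda(a_i)\Theta_{\bar\lambda}(b_i)\Big\rangle\!\!\Big\rangle_\nu
=\Delta(a;b)\,Z_\nu(y)\,\Phi[G_\nu],
\tag{3.8}
$$
with
$$
G_\nu(z,z')=\Pi\,\frac{h(z)}{h(z')}F_\nu(z-z',y)+\bar\Pi\,\frac{h(z')}{h(z)}F_\nu(z-z',-y),\qquad
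h(z)^2=\prod_i\frac{E(z-a_i)}{E(z-b_i)} .
\tag{3.9}
$$
One-cycles are defined by the limit $z'\to z$ of the trace, which is finite because $\operatorname{tr}f=0$.

### 3.3 Interpolating between spin structures

Simply replacing $\theta_\nu(x)$ by $\theta_1(x+s)$ in (2.6) produces multipliers under $s\to s+\tau$ that depend on the charges. We instead deform each propagator along the orientation of its cycle:
$$
\widehat G(z,z';s)=\Pi\,\frac{h(z)}{h(z')}F(z-z',s+y)+\bar\Pi\,\frac{h(z')}{h(z)}F(z-z',s-y).
\tag{3.10}
$$
For generic $s$ this is not antisymmetric, so it is not the propagator of a real fermion. Nevertheless, $\varphi(s)=\Phi[\widehat G(s)]$ has the following properties:

1. It is elliptic in $s$, with poles only at $s=\pm y$.
2. Its half-period values are $\varphi(\omega_\nu)=\Phi[G_\nu]$.
3. It is even in $s$.

To see the first two, note that by (2.8) *both* terms of (3.10) acquire the factor $e^{-2\pi i(z-z')}$ under $s\to s+\tau$. Likewise, $\widehat G(\omega_\nu)=e^{-i\pi\delta_\nu(z-z')}G_\nu$. These factors cancel around each cycle.

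For the third, use $\widehat G(z,z';-s)=-\widehat G(z',z;s)^T$ and $f^T=-f$. Transposing a trace then shows that $s\to-s$ reverses every cycle, which permutes the terms of (3.7).

The one-cycles contribute
$$
\operatorname{tr}(f\widehat G)=\operatorname{tr}(f\Pi)\big[2\,\partial\log h(z)+g^{(1)}(s+y)-g^{(1)}(s-y)\big]
\tag{3.11}
$$
and have the same three properties.

## 4 Evaluating the spin sums

### 4.1 General strategy

Let $\varphi$ be any elliptic function with poles only at $\pm y$, where $Y\notin\mathbb Z+\tau\mathbb Z$. In appendix B we prove that
$$
\sum_{\nu=1}^4Z_\nu(y)\,\varphi(\omega_\nu)
=2E(Y)\operatorname*{Res}_{\alpha=0}\ \mathcal K(\alpha)\big[\varphi(\alpha-y)+\varphi(y-\alpha)\big],
\tag{4.1}
$$
with the universal kernel
$$
\begin{aligned}
\mathcal K(\alpha)&=\frac{E(\alpha)^2E(Y-\alpha)^2}{E(Y)E(Y-2\alpha)}\\
&=\alpha^2\exp\Big(\sum_{k\geq2}\frac{2^k-2}{k!}(-\alpha)^k\wp^{(k-2)}(Y)-2\sum_{k\geq4}\frac{\mathrm G_k}k\alpha^k\Big)
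\equiv\alpha^2\sum_{j\geq0}k_j\,\alpha^j .
\end{aligned}
\tag{4.2}
$$
With $\wp=\wp(Y)$, the first coefficients are
$$
\begin{gathered}
k_0=1,\qquad k_1=0,\qquad k_2=\wp,\qquad k_3=-\wp',\qquad k_4=4\wp^2-18\mathrm G_4,\\
k_5=-4\wp\wp',\qquad k_6=16\wp^3-141\mathrm G_4\wp-215\mathrm G_6 .
\end{gathered}
\tag{4.3}
$$

### 4.2 Eliminating the prime forms

The scalar factor $h(z)/h(z')$ cancels around each cycle. At $s=\alpha-y$ we may therefore replace (3.10) by $G=\Pi K^++\bar\Pi K^-$, where
$$
K^+(z,z')=F(z-z',\alpha),\qquad K^-(z,z')=\frac{h(z')^2}{h(z)^2}F(z-z',\alpha-Y).
\tag{4.4}
$$
Define the $m\times m$ matrix $C_{ji}=F(b_j-a_i,\alpha)$. Appendix C shows that
$$
K^-(z,z')=F(z-z',\alpha)-\sum_{i,j}F(z-a_i,\alpha)\,(C^{-1})_{ij}\,F(b_j-z',\alpha).
\tag{4.5}
$$
The remaining prime forms in (3.8) and (4.1) combine into
$$
D\equiv E(Y)\Delta(a;b)=-\det\begin{pmatrix}g^{(1)}(a_i-b_j)&\mathbf 1\\ \mathbf 1^T&0\end{pmatrix},
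\tag{4.6}
$$
where $\mathbf 1$ is a column of $m$ ones. In particular, $D=1$ for $m=1$.

### 4.3 The closed formula

We associate a set of vertices with the correlator (3.3). Each current gives a vertex at $z_k$ with matrix $f_k$. Each factor $J_0(u)$ in $\chi_i$ gives a vertex at $a_i$ with matrix $u$, and each factor $J_0(v)$ in $\zeta_j$ gives a vertex at $b_j$ with matrix $v$. Then, **for all $m\geq1$ and any number of currents,**
$$
\boxed{\ \mathcal T=4D\operatorname*{Res}_{\alpha=0}\ \mathcal K(\alpha)\ \Phi\big[\Pi K^++\bar\Pi K^-\big]\ }
\tag{4.7}
$$
where the cycle sum (3.7) extends over all these vertices.

The propagator $K^+_{rs}=F(x_r-x_s,\alpha)$ leads from a vertex at $x_r\in\{z_k,b_j\}$ to a vertex at $x_s\in\{z_k,a_i\}$. The propagator $K^-$ is given by (4.5) between two currents, and otherwise by
$$
\begin{aligned}
K^-(a_i,z)&=-\sum_j(C^{-1})_{ij}F(b_j-z,\alpha),\\
K^-(z,b_j)&=\sum_iF(z-a_i,\alpha)(C^{-1})_{ij},\\
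K^-(a_i,b_j)&=(C^{-1})_{ij}.
\end{aligned}
\tag{4.8}
$$
All other entries are zero. In the one-cycle of a current, the term $F(z-z',\alpha)$ is omitted from both $K^+$ and $K^-$, since it multiplies $\operatorname{tr}f=0$.

To prove (4.7), first take all spinors to be the reference ones. By section 3.3, we can apply (4.1) to (3.8), and its two terms are equal because $\varphi$ is even. Equations (4.4) to (4.6) then give (4.7).

For the spinors (3.5), add one current for each $u$ and $v$ and take its residue at $a_i$ or $b_j$. These residues commute with the Laurent expansion in $\alpha$. Since $u=\Pi u\bar\Pi$, a $u$-vertex is entered by $K^+$ and left by $K^-$. It cannot be adjacent to itself or to another $u$-vertex, so no singularity arises when two of them meet. Its only pole at $a_i$ is the simple pole of (4.5) in the first argument.

Similarly, a $v$-vertex is entered by $K^-$ and left by $K^+$, and its only pole at $b_j$ is that of (4.5) in the second argument. The residues of (4.5) at these poles are (4.8). This completes the proof.

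### 4.4 Comments

**Supersymmetry cancellations.** At $\alpha=0$, the propagator $K^-$ is regular. Each $K^+$ and each one-cycle has at most a simple pole, while $\mathcal K$ has a double zero. A term therefore vanishes unless it contains at least three of these singular factors.

**Function space.** By appendix C, the Taylor coefficients of $C^{-1}$ are polynomials in $g^{(k)}(a_i-b_j)$ and $1/D$. Hence $\mathcal T$ is a polynomial in the $g^{(k)}$ at differences of punctures, in $\wp^{(k)}(Y)$, in $\mathrm G_{k\geq4}$ and in $1/D$.

Assign weight $k$ to $g^{(k)}$, $\mathrm G_k$ and $\wp^{(k-2)}$, and weight $-1$ to $\alpha$. With $n$ currents, $D$, $\mathcal K$ and $\Phi$ have weights $m-1$, $-2$ and $n$. Thus $\mathcal T$ has weight $n+m-4$. It is multiplied by $(-1)^{n+m}$ when all punctures are reflected.

**Double periodicity.** Rescale every $F(x-x',\alpha)$ by $e^{\alpha[\rho(x)-\rho(x')]}$, with arbitrary numbers $\rho(x)$ attached to the punctures. The propagators (4.5) and (4.8) rescale in the same way, so (4.7) is unchanged. This proves that $\mathcal T$ is doubly periodic in every puncture. It also shows that all $g^{(k)}$ may be replaced by the doubly-periodic $f^{(k)}$ of [4], which are generated by $e^{2\pi i\alpha\operatorname{Im}z/\operatorname{Im}\tau}F(z,\alpha)$.

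**Singularities.** By (2.6), $\mathcal T$ has at most simple poles at $a_i=a_j$, at $b_i=b_j$ and at $Y=0$. The function $D$ vanishes on these divisors. So $D\mathcal T$ is regular there, although single terms of (4.7) may contain higher powers of $1/D$.

## 5 Worked out examples

### 5.1 Two-fermion spin sums at all multiplicities

The algorithm of [13] evaluates the sums
$$
\mathcal W=\sum_\nu Z_\nu(y)\prod_{i=1}^MF_\nu(x_i,y)\prod_{j=M+1}^NF_\nu(x_j,-y),\qquad\sum_{i=1}^Nx_i=0 .
$$
The function $\varphi(s)=\prod_iF(x_i,s+y)\prod_jF(x_j,s-y)$ is elliptic, and (4.1) gives
$$
\mathcal W=2E(Y)\operatorname*{Res}_{\alpha=0}\mathcal K(\alpha)\Big[\prod_{i\leq M}F(x_i,\alpha)\prod_{j>M}F(x_j,\alpha-Y)+\prod_{i\leq M}F(x_i,Y-\alpha)\prod_{j>M}F(x_j,-\alpha)\Big].
\tag{5.1}
$$
For $M=N$, define $V_w$ by $\prod_i\alpha F(x_i,\alpha)=\sum_wV_w\alpha^w$. Then
$$
\mathcal W=2E(Y)\sum_{j=0}^{N-3}k_j\,V_{N-3-j}(x_1,\dots,x_N).
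\tag{5.2}
$$
With (4.3), this reproduces the cases $N\leq9$ listed in [13].

That algorithm terminates in the elementary sums $M_j=\sum_\nu Z_\nu(y)\,\partial_y^{j+1}\log\theta_\nu(y)$ with $j\geq1$. The choice $\varphi(s)=\partial^jg^{(1)}(s+y)$ yields $M_1=0$ and
$$
M_j=2(-1)^j\,j!\;E(Y)\,k_{j-2},\qquad j\geq2 .
\tag{5.3}
$$
By (4.2), $M_j/E(Y)$ is a polynomial in $\wp(Y)$, its derivatives and the $\mathrm G_{k\geq4}$ for every $j$. This was checked in [13] for $j\leq8$ and expected there in general. The eight values agree with (5.3).

### 5.2 Two spin fields

For $m=1$ the reference spinors can be removed. Let $I$ be a formal antisymmetric matrix. Define a linear map on polynomials in $I$ by
$$
\mathcal A\big[I^{\mu_1\rho_1}\cdots I^{\mu_r\rho_r}\big]=\frac{(\Gamma^{\mu_1\rho_1\dots\mu_r\rho_r}\chi,\zeta)}{(2r-1)!!},
\tag{5.4}
$$
where the gamma matrices are antisymmetrized with unit weight. Appendix D shows that
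$$
\begin{gathered}
\mathcal T(f_1,\dots,f_n|\chi|\zeta)=4\operatorname*{Res}_{\alpha=0}\mathcal K(\alpha)\,\mathcal A\,\Phi\big[(F-L)\,\eta+L\,I\big],\\
F=F(z-z',\alpha),\qquad L=\frac{F(z-a,\alpha)F(b-z',\alpha)}{2F(b-a,\alpha)} .
\end{gathered}
\tag{5.5}
$$
This is manifestly Lorentz covariant, and it is polynomial in the $g^{(k)}$, $\wp^{(k)}(a-b)$ and $\mathrm G_k$ for every $n$.

It vanishes for $n\leq2$. For $n=3$ only the leading pole $(\eta+I)/(2\alpha)$ of each propagator contributes, and $\mathcal T=(\mathcal M\chi,\zeta)$ with
$$
\mathcal M=\tfrac1{16}f_{1\mu_1\rho_1}f_{2\mu_2\rho_2}f_{3\mu_3\rho_3}\Gamma^{\mu_1\rho_1\mu_2\rho_2\mu_3\rho_3}
+\sum_{\rm cyc}\Big[\tfrac12f_1f_2f_3-\tfrac18\operatorname{tr}(f_1f_2)f_3\Big]_{\mu\rho}\Gamma^{\mu\rho}.
\tag{5.6}
$$
This matches the first nonvanishing spin-summed correlator with two unexcited spin fields in [13].

### 5.3 Four spin fields

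Write $g_{ij}=g^{(1)}(a_i-b_j)$. For $m=2$ the determinant (4.6) is
$$
D_2=g_{11}+g_{22}-g_{12}-g_{21}.
$$
Let $A^\mu(\chi_1,\chi_2)$ and $B^\mu(\zeta_1,\zeta_2)$ be the symmetric vector bilinears, proportional to $\chi_1\gamma^\mu\chi_2$ and $\zeta_1\gamma^\mu\zeta_2$. With zero modes understood, we normalize them by
$$
A(\lambda,\bar\psi_1\bar\psi_2\bar\psi_3\bar\psi_4\lambda)=w_5,\qquad B(\bar\lambda,\psi_1\psi_2\psi_3\psi_4\bar\lambda)=\bar w_5 .
$$
Then (4.7) gives
$$
\mathcal T(\emptyset|\chi_1,\chi_2|\zeta_1,\zeta_2)=0,\qquad
\mathcal T(f|\chi_1,\chi_2|\zeta_1,\zeta_2)=-\frac{2f_{\mu\rho}A^\mu B^\rho}{D_2}.
\tag{5.7}
$$

To derive this, note that $\lambda$ is a highest-weight vector and $\bar\lambda$ a lowest-weight vector. The Lorentz orbit of $\lambda\otimes\bar\lambda$ therefore spans the tensor product of the two Weyl representations. So it suffices to take $\chi_1=\lambda$, $\zeta_1=\bar\lambda$, $\chi_2=e^{J_0(u)}\lambda$ and $\zeta_2=e^{J_0(v)}\bar\lambda$.

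There are at most two $u$-vertices and two $v$-vertices. Without a current there are at most two factors of $K^+$, and the correlator vanishes. With one current, three singular factors require both $u$'s, both $v$'s and the block $f'_{kl}=w_k^\mu f_{\mu\rho}\bar w_l^\rho$. Only the leading pole contributes, and $(C^{-1})_{22}=-1/D_2$ at $\alpha=0$. In terms of $5\times5$ matrices,
$$
\begin{aligned}
\mathcal T&=\frac4{D_2}\det(1-uv-f')^{1/2}\Big|_{u^2v^2f'}\\
&=-\frac2{D_2}\operatorname{tr}\Big\{f'\Big[(uv)^2-\tfrac12\operatorname{tr}(uv)\,uv+\tfrac18(\operatorname{tr}uv)^2-\tfrac14\operatorname{tr}(uvuv)\Big]\Big\}.
\end{aligned}
\tag{5.8}
$$
The square bracket equals $\tilde v\tilde u^T$, where $\tilde u_k=\frac18\varepsilon_{klpqr}u_{lp}u_{qr}$ and likewise for $\tilde v$. Indeed, $GL(5)$ brings a generic pair $u,v$ simultaneously to two $2\times2$ blocks and a zero. In that basis both sides equal $\operatorname{diag}(0,0,0,0,u_{12}u_{34}v_{12}v_{34})$. Since $A=\sum_k\tilde u_kw_k$ and $B=\sum_k\tilde v_k\bar w_k$, we arrive at (5.7).

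The second correlator in (5.7) has a pole at $Y=0$, where no two punctures need collide. This is a spurious superghost pole [19] that survives the spin sum. For $m\geq2$, the correlators $\mathcal T$ are therefore in general not polynomials in Kronecker–Eisenstein coefficients at differences of punctures.

### 5.4 Six spin fields

Let $D_3$ denote (4.6) for $m=3$. Set $A_i=A(\chi_{i+1},\chi_{i+2})$ and $B_j=B(\zeta_{j+1},\zeta_{j+2})$, with labels taken modulo three. Six spin fields have a nonzero spin sum even without currents:
$$
\mathcal T(\emptyset|\chi_1,\chi_2,\chi_3|\zeta_1,\zeta_2,\zeta_3)
=-\frac1{D_3}\sum_{i,j=1}^3g_{ij}\,\big((B_j\cdot\Gamma)(A_i\cdot\Gamma)\chi_i,\zeta_j\big).
\tag{5.9}
$$
This is derived from (5.7) in appendix E. As a check, we evaluate (4.7) directly on the component
$$
\chi_i=(\bar\psi_2\bar\psi_3\lambda,\ \bar\psi_1\bar\psi_4\lambda,\ \bar\psi_1\bar\psi_5\lambda),\qquad
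\zeta_j=(\psi_4\psi_5\bar\lambda,\ \psi_1\psi_2\bar\lambda,\ \psi_1\psi_3\bar\lambda).
$$
Four oriented six-cycles contribute, each through its leading pole. With $\mathsf N=C^{-1}|_{\alpha=0}$,
$$
\begin{aligned}
\mathcal T&=2D_3\big(\mathsf N_{12}\mathsf N_{21}\mathsf N_{33}+\mathsf N_{13}\mathsf N_{31}\mathsf N_{22}-\mathsf N_{12}\mathsf N_{23}\mathsf N_{31}-\mathsf N_{13}\mathsf N_{32}\mathsf N_{21}\big)\\
&=2D_3\big(\mathsf N_{11}\operatorname{cof}_{11}\mathsf N-\det\mathsf N\big)
=-\frac{2\,(g_{22}+g_{33}-g_{23}-g_{32})}{D_3}.
\end{aligned}
\tag{5.10}
$$
The last step uses $\det\mathsf N=0$, $\operatorname{cof}_{11}\mathsf N=1/D_3$ and $\mathsf N_{11}=-(g_{22}+g_{33}-g_{23}-g_{32})/D_3$, all of which follow from (C.1).

In (5.9), this component has $A_1=B_1=0$, $A_3=-w_5$ and $B_3=-\bar w_3$. The coefficient of $g_{33}$ is then $-2/D_3$, and periodicity fixes the other three coefficients, in agreement with (5.10).

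## 6 Conclusion and outlook

We have performed the genus-one spin sum for all massless RNS correlators with external fermions. The new results are:

- the closed formula (4.7) for any number of fermions and bosons;
- its covariant two-fermion form (5.5), together with the all-multiplicity spin sums (5.1) and (5.3);
- the denominator $D$ that governs four or more fermions, as exemplified by (5.7) and (5.9).

These are statements about integrands in the picture assignment (2.4). For $m\geq2$, integration over the punctures in general requires a treatment of the divisor $Y=0$, for instance by vertical integration [20], which we have not carried out. Also, for $m\geq2$ the individual terms of (4.7) depend on the reference spinors, although their sum does not.

It would be interesting to remove the spurious poles by explicit total derivatives and to compare the outcome with pure-spinor superspace [14]. Another direction is to extract field-theory numerators with many fermions from the limit $\tau\to i\infty$.

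## Appendix A: Wick contractions in the presence of spin fields

By (2.6), the correlator of the reference operators alone is $\Delta(a;b)\,\theta_\nu(y)^4/\theta_1'(0)^4$. Inserting $\prod_p\psi_k(x_p)\bar\psi_k(x'_p)$ in the $k$-th plane multiplies it by
$$
\frac{\theta_\nu\big(y+\sum_p(x_p-x'_p)\big)}{\theta_\nu(y)}\,\Delta(x;x')\prod_p\frac{h(x_p)}{h(x'_p)}
=\det_{p,q}\Big[\frac{h(x_p)}{h(x'_q)}F_\nu(x_p-x'_q,y)\Big],
\tag{A.1}
$$
where we used (2.9). Fermions in different planes anticommute and have no mutual contractions. Hence Wick's theorem holds, with the entries of this determinant as the contractions $\langle\psi_k\bar\psi_k\rangle$. Substituting $\psi=\sum_k(\bar w_k\psi_k+w_k\bar\psi_k)$ and using $F_\nu(-x,y)=-F_\nu(x,-y)$ gives (3.9). This includes $\nu=1$, because $\theta_1(y)\neq0$ at generic punctures.

A complete contraction of currents splits into closed loops. For a loop through $p\geq3$ currents, the $2^p$ assignments of fermions cancel the factors $\frac12$ in (2.1) and give minus the trace. Such a loop occurs in (3.7) twice, once for each orientation. For $p=1,2$ there are $2^{p-1}$ assignments and only one orientation. Each oriented cycle thus has coefficient $-\frac12$, which proves (3.8).

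## Appendix B: The residue formula

Consider the odd function
$$
\varkappa(s)=\frac{E(s+y)^2E(s-y)^2}{E(2s)} .
\tag{B.1}
$$
It has period one. Since $\theta_1(z+\tau)=-q^{-1/2}e^{-2\pi iz}\theta_1(z)$, its numerator and denominator both acquire the factor $q^{-2}e^{-8\pi is}$ under $s\to s+\tau$. So $\varkappa$ is elliptic, with simple poles at the four points $\omega_\nu$. The half-period relations read
$$
\begin{gathered}
\theta_1(\omega_\nu+x)=c_\nu e^{-i\pi\delta_\nu x}\theta_\nu(x),\qquad c_\nu=(1,\,1,\,q^{-1/8},\,iq^{-1/8}),\\
E'(2\omega_\nu)=(1,\,-1,\,q^{-1/2},\,-q^{-1/2}).
\end{gathered}
$$
They give
$$
\operatorname*{Res}_{s=\omega_\nu}\varkappa(s)=\frac{c_\nu^4\,\theta_\nu(y)^4}{2E'(2\omega_\nu)\,\theta_1'(0)^4}=\frac12Z_\nu(y).
\tag{B.2}
$$
The only other poles of $\varkappa\varphi$ are at $s=\mp y$. Near these points,
$$
\varkappa(\alpha-y)=-E(Y)\mathcal K(\alpha),\qquad\varkappa(y-\alpha)=E(Y)\mathcal K(\alpha),
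$$
with $ds=-d\alpha$ in the second case. The residues of the elliptic function $\varkappa\varphi$ sum to zero, and this is (4.1).

For the second line of (4.2), a Taylor expansion and (2.10) give
$$
\log\frac{E(Y-\alpha)^2}{E(Y)E(Y-2\alpha)}
=\mathrm G_2\alpha^2+\sum_{k\geq2}\frac{2^k-2}{k!}(-\alpha)^k\wp^{(k-2)}(Y).
\tag{B.3}
$$
The term $\mathrm G_2\alpha^2$ cancels against the expansion of $E(\alpha)^2$.

## Appendix C: Determinant identities

Border the matrix $C$ by a row for $z$ and a column for $z'$. The right-hand side of (4.5) is the Schur complement, that is, the ratio of the bordered determinant to $\det C$. By (2.9) at $\nu=1$, this ratio is
$$
\frac{E(\alpha-Y+z-z')}{E(\alpha-Y)E(z-z')}\prod_i\frac{E(b_i-z)E(z'-a_i)}{E(z-a_i)E(b_i-z')},
$$
which equals $K^-$ in (4.4).

Fay's identity also gives $\det F(a_i-b_j,\alpha)=\Delta(a;b)E(Y+\alpha)/E(\alpha)$. The polar part $\mathbf 1\mathbf 1^T/\alpha$ of this matrix has rank one. Comparing residues at $\alpha=0$ therefore yields $D=\mathbf 1^T\operatorname{adj}\big(g^{(1)}(a_i-b_j)\big)\mathbf 1$, which is (4.6). In the same way,
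$$
\det C=(-1)^{m-1}\Delta(a;b)\frac{E(Y-\alpha)}{E(\alpha)}=\frac{(-1)^{m-1}D}{\alpha}+O(1).
\tag{C.1}
$$
Every minor of $C$ has at most a simple pole, again because the polar part has rank one. Hence $C^{-1}=(\alpha\operatorname{adj}C)/(\alpha\det C)$ is regular at $\alpha=0$. Its Taylor coefficients are polynomials in the $g^{(k)}(a_i-b_j)$ and $1/D$.

## Appendix D: Gamma-matrix form for two spin fields

Take $m=1$ and $I=\Pi-\bar\Pi$. By (4.5), the propagator is $(F-L)\eta+LI$. At fixed spin structure, the coefficient of $I$ in (3.9) therefore factorizes into a function of $z$ times a function of $z'$. It is also symmetric in $z,z'$, because $G_\nu$ and $I$ are antisymmetric. Thus
$$
G_\nu(z,z')=T_\nu(z,z')\,\eta+t_\nu(z)\,t_\nu(z')\,I,
\tag{D.1}
$$
with $T_\nu$ and $t_\nu$ independent of the reference spinors. This structure underlies the correlators of [11].

In the Wick expansion, fix the $2r$ fermions that are contracted through the second term of (D.1). The sum over their pairings is a product of $t_\nu$'s times the Pfaffian $\operatorname{Pf}(I^{\mu_i\mu_j})$. Wick's theorem for the zero modes gives
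$$
\operatorname{Pf}(I^{\mu_i\mu_j})=(\Gamma^{\mu_1\dots\mu_{2r}}\lambda,\bar\lambda).
\tag{D.2}
$$
The Lorentz orbit of $\lambda\otimes\bar\lambda$ spans the tensor product of the two Weyl representations. The correlator for general $\chi,\zeta$ is therefore obtained by replacing each Pfaffian by $(\Gamma^{\mu_1\dots\mu_{2r}}\chi,\zeta)$. The map $\mathcal A$ performs this replacement, since the Pfaffian has $(2r-1)!!$ terms.

The three properties in section 3.3 only use $\bar\Pi=\Pi^T=1-\Pi$. They hold for $\Pi=\frac12(1+I)$ with a formal antisymmetric $I$, and so they are inherited by $\mathcal A\Phi$. Applying (4.1) gives (5.5).

## Appendix E: The correlator of six spin fields

Let $\mathcal T_6$ be the left-hand side of (5.9). By section 4.4, $D_3\mathcal T_6$ is elliptic in every puncture, odd under their simultaneous reflection, and regular away from $a_i=b_j$. It is symmetric under permutations of the pairs $(a_i,\chi_i)$, and separately of the pairs $(b_j,\zeta_j)$.

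The residue of $\mathcal T_6$ at $a_3=b_3$ vanishes by the first equation of (5.7). Moreover, $D_3=D_2/(a_3-b_3)+O(1)$. So $D_3\mathcal T_6$ has at most a simple pole there, with residue $t_{33}=D_2\,\mathcal T_6|_{a_3=b_3}$.

By covariance it suffices to compute $t_{33}$ for $\chi_3=\lambda$ and $\zeta_3=\bar\lambda$. With $I=\Pi-\bar\Pi$,
$$
Q_\lambda(a)\Theta_{\bar\lambda}(b)=\frac1{a-b}-\frac12J(I;b)-\frac12\partial\phi(b)+O(a-b).
\tag{E.1}
$$
By (5.7), the current contributes $I_{\mu\rho}A_3^\mu B_3^\rho$ to $t_{33}$.

By (2.6), inserting $\partial\phi$ multiplies the four-spin-field correlator by $\theta_\nu'(y)/\theta_\nu(y)$ plus a $\nu$-independent function. The latter drops out of the spin sum by (5.7). Call the resulting spin sum $X$.

In any nonzero weight component, the charges of $(a_1,a_2,b_1,b_2)$ in each plane follow one of the patterns $(++--)$, $(+-+-)$, $(+--+)$, up to an overall sign. These are the three nontrivial elements of $\mathbb Z_2\times\mathbb Z_2$. Chirality requires the product over the five planes to be the first pattern, which five factors drawn from the other two cannot produce.

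Some plane $k$ therefore has theta argument $\pm y$. On this component, $X$ equals the spin sum with the current $\pm J(w_k\wedge\bar w_k)=\pm i\partial H_k$ inserted instead of $\partial\phi$. By (5.7), $D_2X$ is independent of the punctures.

The tensor $D_2X$ is Lorentz invariant and symmetric in $\chi_1,\chi_2$. It is thus a combination of the $\mathbf{10}$ and $\mathbf{126}$ channels. By (5.7) it vanishes on $(\lambda,\lambda|\bar\lambda,\bar\lambda)$, which excludes the $\mathbf{126}$. It equals $2$ on the component used to normalize $A$ and $B$. Hence $D_2X=2A_3\cdot B_3$, and (D.2) gives
$$
t_{33}=(I_{\mu\rho}-\eta_{\mu\rho})A_3^\mu B_3^\rho=-\big((B_3\cdot\Gamma)(A_3\cdot\Gamma)\chi_3,\zeta_3\big).
\tag{E.2}
$$
The other residues $t_{ij}$ follow by permutation, and ellipticity implies $\sum_it_{ij}=\sum_jt_{ij}=0$. The difference $D_3\mathcal T_6-\sum_{i,j}t_{ij}g_{ij}$ is then elliptic and has no poles, so it is constant. Since it is odd, it vanishes. This proves (5.9).
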